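# Metric results on prime tuples in Beatty and Piatetski-Shapiro sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bateman–Horn asymptotic formula for simultaneous prime values of $\lfloor\alpha P_1(n)\rfloor,\dots,\lfloor\alpha P_k(n)\rfloor$ holds for almost every $\alpha>0$. Here $k$ is arbitrary, and the integer polynomials $P_i$ satisfy a separation condition which holds generically in degrees at least $3$. We also prove the Hardy–Littlewood formula for $\lfloor(n+h_1)^c\rfloor,\dots,\lfloor(n+h_k)^c\rfloor$ for all $k$ and almost every $c>8/3$. In particular, almost every such Piatetski-Shapiro sequence contains arbitrarily long runs of terms which are all prime. Both results come from a theorem on arbitrary arithmetic functions, whose correlations along these sequences we bound by a power of a short-interval Gowers norm.

## 1. Introduction

For a real number $\alpha>1$, the numbers $\lfloor\alpha n\rfloor$, $n\in\mathbb N$, form a *Beatty sequence*. Improving on Abercrombie, Banks and Shparlinski [1], Technau and Zafeiropoulos [19] showed that almost every Beatty sequence samples a given arithmetic function fairly.

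**Theorem 1.1** (Technau–Zafeiropoulos). *Let $f\colon\mathbb N\to\mathbb C$, put $E(x)=\sum_{m\le x}|f(m)|^2$, and suppose that $E(2x)\ll E(x)$ for large $x$. Then, for almost all $\alpha>1$,*
$$\sum_{n:\ \lfloor\alpha n\rfloor\le x}f(\lfloor\alpha n\rfloor)=\frac1\alpha\sum_{m\le x}f(m)+O_{f,\alpha,\varepsilon}\big(E(x)^{1/2}(\log x)^{1/2}(\log\log x)^{3/2+\varepsilon}\big).$$

We study the corresponding problem for several terms at once. For consecutive terms it is out of reach: if $\lfloor\alpha n\rfloor$ and $\lfloor\alpha(n+1)\rfloor$ are both prime infinitely often for some $\alpha\in(1,2)$, then the twin prime conjecture holds. We show that it can be solved along non-linear subsequences. For example, for almost all $\alpha>0$,
$$\#\{n\le N:\ \lfloor\alpha n^3\rfloor,\ \lfloor\alpha(n+1)^3\rfloor,\ \lfloor\alpha(n+2)^3\rfloor\text{ are prime}\}\sim\frac{N}{27(\log N)^3}.$$

Metric results on a single term have a long history. Deshouillers [5] found infinitely many primes in the *Piatetski-Shapiro sequence* $\lfloor n^c\rfloor$ for almost all $c>1$, and Leitmann and Wolke [12] obtained the asymptotic formula for almost all $c\in(1,2)$. Harman [9] treated $\lfloor\alpha a_n\rfloor$ for general sequences $a_n$. Balog [2] and Li and Pan [13] considered prime values of $\lfloor p^c\rfloor$ and $\lfloor\alpha p+\beta\rfloor$, respectively.

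For tuples of arbitrary length, asymptotic formulae are known after other kinds of averaging. Tao and Ziegler [18] count polynomial patterns with a second, linear, variable. Browning, Sofos and Teräväinen [4] prove the Bateman–Horn formula for most integer polynomials of large height. There the range of $n$ is bounded in terms of the height, so no fixed system is shown to represent primes infinitely often. We know of no earlier asymptotic formula for arbitrarily long prime tuples in the sequences considered here.

Throughout, $\Lambda$ is the von Mangoldt function, $\lambda$ is the Liouville function, and $e(t)=e^{2\pi it}$. Arithmetic functions vanish on the non-positive integers. We put $\Lambda_w(m)=\prod_{p\le w}(1-1/p)^{-1}\mathbf 1_{p\nmid m}$.

## 2. Main results

A *system* is a family of functions $x_1(n,\alpha),\dots,x_k(n,\alpha)$ of one of the following two kinds.

* **(B)** $x_i=\alpha P_i(n)$ with $\alpha>0$. The $P_i\in\mathbb Z[t]$ are non-constant and pairwise non-proportional, and have positive leading coefficients. Put $d_i=\deg P_i$. Let $\gamma\ge0$ be the least integer such that $|(\log(P_i/P_j))'(t)|\gg t^{-1-\gamma}$ as $t\to\infty$ for all $i\ne j$.
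* **(PS)** $x_i=(n+h_i)^\alpha$ with $\alpha>1$ and distinct integers $h_i\ge0$. Put $d_i=\alpha$ and $\gamma=1$.

The *gap exponent* of the system is
$$\Theta=1-\gamma/\min_i d_i .$$
Polynomials of distinct degrees have $\Theta=1$. Distinct shifts of one polynomial of degree $d$ have $\Theta=1-1/d$. If all degrees are at least $3$, and polynomials of equal degree have different ratios of their two top coefficients, then $\Theta\ge2/3$.

To define the singular series, we express $x_i$ through $c_i+\phi_i(\mathbf y(n))$, where $\phi_i$ is an integral linear form on $\mathbb R^D$.

* In case (B), let $D=\max d_i$, $\mathbf y(n)=(\alpha n,\dots,\alpha n^D)$ and $c_i=\alpha P_i(0)$. The coefficients of $\phi_i$ are the non-constant coefficients of $P_i$. Then $x_i=c_i+\phi_i(\mathbf y(n))$.
* In case (PS), with $\alpha\notin\mathbb Z$, let $D=\lfloor\alpha\rfloor+1$, $\mathbf y(n)=\big(\binom\alpha jn^{\alpha-j}\big)_{0\le j<D}$, $c_i=0$ and $\phi_i(\mathbf y)=\sum_jh_i^jy_j$. Then $x_i=\phi_i(\mathbf y(n))+O(n^{\alpha-D})$.

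For $\mathbf t\in\mathbb R^D$, let $\rho_{\mathbf t}(q)$ be the proportion of $\mathbf m\in(\mathbb Z/q\mathbb Z)^D$ for which $q$ divides $\prod_i\lfloor c_i+\phi_i(\mathbf m+\mathbf t)\rfloor$. Put
$$\mathfrak S(\alpha)=\int_{[0,1)^D}\prod_p\frac{1-\rho_{\mathbf t}(p)}{(1-1/p)^k}\,d\mathbf t.\tag{2.1}$$
If $\Theta>0$, the $\phi_i$ are pairwise non-proportional, so the factors are $1+O(p^{-2})$ uniformly in $\mathbf t$.

**Theorem 2.1.** *Fix a system and a bounded function $g\colon\mathbb N\to\mathbb C$. For almost all $\alpha$ for which $\Theta>5/8$, and for every $A>0$,*
$$\sum_{n\le N}g(n)\prod_{i=1}^k\Lambda(\lfloor x_i(n,\alpha)\rfloor)=\mathfrak S(\alpha)\sum_{n\le N}g(n)+O\big(N(\log N)^{-A}\big),$$
*where the implied constant is independent of $N$.*

The weight $g$ allows us, for example, to require that $n$ be prime as well. The case $g=1$ gives metric forms of Schinzel's Hypothesis H and of the prime tuples conjecture.

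**Corollary 2.2.**

1. *For almost all $\alpha>0$ and every system (B) with $\Theta>5/8$, the number of $n\le N$ for which all $\lfloor\alpha P_i(n)\rfloor$ are prime is*
$$\frac{(\mathfrak S(\alpha)+o(1))N}{d_1\cdots d_k(\log N)^k}.$$
*We have $\mathfrak S(\alpha)>0$ unless some fixed positive integer has a common factor with $\prod_i\lfloor\alpha P_i(n)\rfloor$ for all large $n$. If $1,P_1,\dots,P_k$ are linearly independent, then $\mathfrak S(\alpha)=1$.*
2. *For almost all $c>8/3$, every $k$ and all distinct integers $h_1,\dots,h_k\ge0$, the number of $n\le N$ for which all $\lfloor(n+h_i)^c\rfloor$ are prime is asymptotic to $\mathfrak S(c)N/(c\log N)^k$. Here $\mathfrak S(c)>0$ always, and $\mathfrak S(c)=1$ if $k<c+1$.*

Behind these statements is a result which, like Theorem 1.1, assumes no arithmetic structure. For a finitely supported real function $f$ on $\mathbb Z$ let
$$\|f\|_{U^s(\mathbb Z)}^{2^s}=\sum_{m\in\mathbb Z,\ h\in\mathbb Z^s}\ \prod_{\omega\in\{0,1\}^s}f(m+\omega\cdot h).$$
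For an interval $J$ let $\|f\|_{U^s(J)}=\|f\mathbf 1_J\|_{U^s(\mathbb Z)}/\|\mathbf 1_J\|_{U^s(\mathbb Z)}$, and put
$$\mathcal G_{s,\theta}(f,X)=\frac1X\int_X^{2X}\|f\|_{U^s(x,\,x+\lceil X^\theta\rceil]}\,dx .$$

**Theorem 2.3.** *Fix a system, a number $\theta>0$, and a compact interval $I$ of parameters on which $\Theta>\theta$. There are $s\in\mathbb N$ and $\kappa,C>0$ such that, for all $g,f_1,\dots,f_k\colon\mathbb N\to[-1,1]$ and all integers $N\ge2$,*
$$\int_I\Big|\frac1N\sum_{N<n\le2N}g(n)\prod_{i=1}^kf_i(\lfloor x_i(n,\alpha)\rfloor)\Big|\,d\alpha\ll N^{-\kappa}+\min_i\ \sup_{\sqrt N\le X\le N^C}\mathcal G_{s,\theta}(f_i,X)^\kappa .$$
*All constants depend only on the system, $\theta$ and $I$.*

This also yields a form of Chowla's conjecture in the whole range $\Theta>0$.

**Theorem 2.4.** *Fix a system and a compact interval $I$ on which $\Theta>0$. Then*
$$\int_I\Big|\sum_{n\le N}\prod_{i=1}^k\lambda(\lfloor x_i(n,\alpha)\rfloor)\Big|\,d\alpha=o(N).$$
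*For almost all $\alpha\in I$, each of the $2^k$ sign patterns of $(\lambda(\lfloor x_i(n,\alpha)\rfloor))_{i\le k}$ occurs with upper density at least $2^{-k}$.*

Thus $\lambda(\lfloor\alpha n^2\rfloor)$ and $\lambda(\lfloor n^c\rfloor)$ contain every finite sign pattern, for almost all $\alpha>0$ and almost all $c>1$.

## 3. Where the cancellation comes from

Put $u=\log\alpha$. Then $f(\lfloor\alpha P(n)\rfloor)$ is a function of $u+\log P(n)$, and $f(\lfloor n^\alpha\rfloor)$ is a function of $u+\log\log n$. Our sums therefore become averages of products of translates. The difficulty is that there are only $N$ translates, while the functions oscillate on the scale $N^{-d_i}$. We proceed in three steps.

1. A version of Bergelson's PET induction [3] bounds the average by a Gowers norm on a scale slightly above the scale of oscillation (Lemma 4.5). Such intervals are far too short for our knowledge of the primes.
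2. We enlarge the scale until it almost reaches the relative displacement $N^{-\gamma}$ of the translates (Proposition 4.4).
3. We undo the change of variables (§4.3).

The second step is the main one. It adapts the seminorm smoothing of Frantzikinakis and Kuca [8], which passes control back and forth between two functions by the dual–difference interchange of Peluse and Prendiville [16]. He and Shao [10] recently used such smoothing for vector-valued polynomials. In those works one direction in a group is exchanged for another. Here we exchange scales in a single direction, and the induction runs over the regularity of the functions.

Every step loses only a power. As in work of Tao and Teräväinen [17], we may therefore divide $\Lambda$ by a logarithm and treat it as bounded. The arithmetic input consists of the next two theorems.

**Theorem 3.1** (Teräväinen [20, Theorem 1.1]). *Let $s\in\mathbb N$ and $\varepsilon>0$. There is $\kappa_0>0$ such that, for every $B>0$,*
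$$\|\Lambda-\Lambda_w\|_{U^s(X,X+H]}\ll_{s,\varepsilon,B}w^{-\kappa_0}$$
*whenever $X^{5/8+\varepsilon}\le H\le X^{1-\varepsilon}$ and $2\le w\le(\log X)^B$.*

The result in [20] allows larger $w$, with a model corrected for a possible exceptional zero. In the range above, Siegel's theorem makes the correction negligible.

**Theorem 3.2** (Matomäki–Radziwiłł–Tao–Teräväinen–Ziegler [15, Corollary 1.6]). *For fixed $s\in\mathbb N$ and $0<\theta<1$ we have $\mathcal G_{s,\theta}(\lambda,X)\to0$ as $X\to\infty$.*

## 4. Proofs

### 4.1. Preliminaries

**Conventions.** In §§4.1–4.3, $N$ runs through a sequence of integers tending to infinity, and anything not called fixed may vary along it. Limits and asymptotic statements are taken along a fixed non-principal ultrafilter; one may equally pass to subsequences.

The letter $\delta$ denotes a quantity with $0<\delta\le1/2$ and $\delta=N^{o(1)}$. An error is *negligible* if it is $O(N^{-\eta})$ for some fixed $\eta>0$. Such errors are smaller than every fixed power of $\delta$.

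The exponents in $\delta^{O(1)}$ and the orders of all norms will be bounded independently of the sequence. Our statements therefore hold uniformly in auxiliary parameters, since otherwise we could choose an offending parameter for each $N$.

**Functions on the circle.** Let $\mathbb T=\mathbb R/\Omega\mathbb Z$, with $\Omega\ge1$ fixed, carry the invariant probability measure. Functions on $\mathbb T$ take values in $[-1,1]$. Put
$$V(F)=\sup_{y\neq0}|y|^{-1}\|F(\cdot+y)-F\|_1,$$
and let $\mu_L$ be the centred Gaussian law with standard deviation $L$. Then
$$V(FG)\le V(F)+V(G),\qquad V(F*\mu_L)\le1/L,\qquad\|F-F*\mu_L\|_1\le LV(F).$$

For a list of scales $\mathbf L=(L_1,\dots,L_s)$, take independent variables $y_j^0,y_j^1$ with law $\mu_{L_j}$, and define
$$\Delta_yF(u)=\prod_{\omega\in\{0,1\}^s}F(u+y_1^{\omega_1}+\dots+y_s^{\omega_s}),\qquad\|F\|_{\mathbf L}^{2^s}=\mathbb E_y\int\Delta_yF .$$
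We write $\|F\|_{L;s}$ if all $s$ scales equal $L$. These are translation-invariant seminorms, symmetric in the scales. If $\mathbf K$ has length $a$ and $y$ is attached to $\mathbf K$, then
$$\|F\|_{\mathbf K,\mathbf L}^{2^{a+s}}=\mathbb E_y\|\Delta_yF\|_{\mathbf L}^{2^s},\qquad\|F\|_{L;1}=\|F*\mu_L\|_2 .\tag{4.1}$$
By (4.1), Plancherel's theorem and the Cauchy–Schwarz inequality, the seminorm does not decrease when a scale is made smaller or a new scale is appended.

We also use the box Cauchy–Schwarz inequality. Suppose that $z_1,\dots,z_s$ are independent, $|B_j|\le1$, and $B_j$ does not depend on $z_j$. Then, for real bounded $G$ and independent copies $z^0,z^1$ of $z$,
$$\Big|\mathbb E\,G(z)\prod_{j=1}^sB_j(z)\Big|^{2^s}\le\mathbb E\prod_{\omega\in\{0,1\}^s}G(z_1^{\omega_1},\dots,z_s^{\omega_s}).\tag{4.2}$$

**Shifts.** Fix $\psi=\log$ or $\psi=\log\log$. A *shift* is a function
$$b(t)=b_0+\operatorname{Re}\sum_{l=1}^B\pm\psi(t+z_l),$$
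where $b_0\in\mathbb R$, $B$ is fixed, and $z_l\in\mathbb C$ with $|z_l|\le N^{1-\eta}$ for some fixed $\eta>0$. Shifts form an additive group. Put $\partial_hb=b(\cdot+h)-b$ and
$$\sigma(b)=N\max_{[N,2N]}|b'|,\qquad v(b)=\lim\frac{\log\sigma(b)}{\log N}\in[-\infty,0].$$
Clearly $v(b_1\pm b_2)\le\max(v(b_1),v(b_2))$.

**Lemma 4.1.** *Let $b$ be a shift, fix $\varepsilon>0$, and let $|h|,|h'|\le N^{1-\varepsilon}$. If $v(b)=-\infty$, then $v(\partial_hb)=-\infty$. Otherwise:*

1. *$b''\ll\sigma(b)N^{-2}$ on $[N/2,3N]$;*
2. *$\sigma(\partial_hb-\partial_{h'}b)\asymp\sigma(b)|h-h'|/N$;*
3. *$|b'(n)|\ge\sigma(b)N^{-1-\varepsilon}$ for all but a negligible proportion of the integers $n\in(N,2N]$.*

*Proof.* Put $\beta(x)=b(Nx)$ and $e_j(x)=\psi^{(j)}(Nx)/\psi^{(j)}(N)$ for $j\ge1$. For both choices of $\psi$ we have $e_j(x)\to x^{-j}$ uniformly on $[1/2,3]$, together with each derivative. Given a fixed $A$, Taylor expansion in the $z_l$ gives a fixed $R$ and real numbers $a_j$ with
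$$\beta'=\sum_{j=1}^Ra_je_j+O(N^{-A})$$
on $[1/2,3]$. By Cauchy's estimates, each fixed derivative of the error is also $O(N^{-A})$.

Let $a=\max|a_j|$. The functions $x^{-j}$ are linearly independent, so $a\ll\sigma(b)+N^{-A}$ and $\sigma(b)\ll a+N^{-A}$. If $v(b)=-\infty$, then $\beta'\ll N^{-A}$ on all of $[1/2,3]$ for each $A$, which proves the first assertion.

Otherwise choose $A>-v(b)$. Then $a\asymp\sigma(b)$, and $\beta^{(j)}\ll a$ for each fixed $j\ge1$. This gives (1). The derivatives of the $x^{-j}$ are also linearly independent, so $\max_{[1,2]}|\beta''|\asymp a$. Together with $\beta'''\ll a$, this gives (2).

Finally, the Wronskian of $x^{-1},\dots,x^{-R}$ has no zero in $[1,2]$. Hence $[1,2]$ splits into $O(1)$ intervals, on each of which $|\beta^{(j)}|\gg a$ for some $1\le j\le R$. By Rolle's theorem and the standard sublevel set estimate, the set where $|\beta'|<\sigma(b)N^{-\varepsilon}$ consists of $O(1)$ intervals of total length $O(N^{-\varepsilon/R})$. This gives (3). ∎

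The next lemma is the combinatorial part of PET induction [3]. Let an abelian group carry a *degree* with values in $\{0,\dots,D\}$, such that $\deg0=0$ and $\deg(b_1-b_2)\le\max(\deg b_1,\deg b_2)$. A *move* on a finite list $\mathcal U$ of group elements has three parts:

* choose a *pivot* $b_*\in\mathcal U$;
* delete all $b$ with $\deg(b-b_*)=0$;
* for each remaining $b$, add a *twin* $\tilde b$ with $\deg(\tilde b-b)<\deg(b-b_*)$.

**Lemma 4.2.** *The pivots can be chosen successively so that, whatever twins are added, the list is empty after $O_{D,|\mathcal U|}(1)$ moves.*

*Proof.* Given a pivot $b_*$, let $\nu_j$ be the number of cosets of the subgroup $\{\deg<j\}$ occupied by the elements $b-b_*$ of degree $j$. The move with pivot $b_*$ does not change $(\nu_D,\dots,\nu_1)$.

As the next pivot take an element $b$ of the new list for which $j=\deg(b-b_*)$ is minimal. This change of pivot preserves $\nu_i$ for $i>j$ and lowers $\nu_j$ by one. So the vectors decrease lexicographically. The list at most doubles in each move, so the possible sequences of vectors form a finitely branching tree with no infinite branch. By König's lemma the tree is finite. ∎

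As a first application we prove a quantitative form of an estimate of Frantzikinakis, Host and Kra [7].

**Lemma 4.3.** *Given $D$ and $J$, there is $s$ with the following property. Let $p_1,\dots,p_J$ be real polynomials of degree at most $D$, let $G_1,\dots,G_J\colon\mathbb R\to[-1,1]$ have a common period $Z$, and let $f$ be a real function supported on $\{1,\dots,H\}$. Then*
$$\Big|\frac1H\sum_mf(m)\,\frac1Z\int_0^Z\prod_jG_j(z+p_j(m))\,dz\Big|\ll_{D,J}\|f\|_{U^s(0,H]} .$$

*Proof.* Let $Q(f,\mathcal U)$ be the supremum of the left side over the $G_j$, where $\mathcal U=(p_j)$. Choose a pivot $p_*$ and translate $z$ by $-p_*(m)$. Remove the factors which are now independent of $m$ by the Cauchy–Schwarz inequality in $z$. Expanding the square and translating back, we get
$$Q(f,\mathcal U)^2\le\frac1H\sum_{|h|<H}Q(f_h,\mathcal U_h),\qquad f_h(m)=f(m)f(m+h).$$
Here $\mathcal U_h$ arises by a move for the ordinary degree, with twins $p+\partial_h(p-p_*)$. The inequality also holds when both lists are empty. By Lemma 4.2, all lists are empty after $r=O_{D,J}(1)$ iterations. Hence
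$$Q(f,\mathcal U)^{2^{r+1}}\ll H^{-r-2}\sum_{h_1,\dots,h_r}\Big|\sum_mf_{h_1,\dots,h_r}(m)\Big|^2\ll\|f\|_{U^{r+1}(0,H]}^{2^{r+1}}.\qquad∎$$

### 4.2. Averages of translates

For shifts $b_1,\dots,b_k$, functions $F_1,\dots,F_k$ on $\mathbb T$, and a weight $g\colon\mathbb Z\to[-1,1]$ supported in $(N,2N]$, put
$$T=\frac1N\sum_ng(n)\int_{\mathbb T}\prod_{i=1}^kF_i(u+b_i(n))\,du .$$

**Proposition 4.4.** *Fix $k\ge2$, $r>0$ and $0\le\gamma<\ell$. There are $s$ and $C$, depending only on these numbers, with the following property. Suppose that $v(b_i-b_j)\ge-\gamma$ for $i\neq j$, that $V(F_i)\le N^r$ for all $i$, and that $|T|\ge\delta$. Then $\|F_i\|_{L;s}\ge\delta^C$ for every $i$, where $L=\delta^CN^{-\ell}$.*

We first obtain a small gain of scale.

**Lemma 4.5.** *Fix $k\ge2$, $r>0$ and $0<\varepsilon\le1/20$. Suppose that $V(F_i)\le N^{r+o(1)}$ for all $i$, that $v(b_i-b_1)>-r+8\varepsilon$ for $i\ne1$, and that $|T|\ge\delta$. Then $\|F_1\|_{L;s}\ge\delta^C$ with $L=N^{-r+\varepsilon}$, where $s$ and $C$ depend only on $k,r,\varepsilon$.*

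*Proof.* By translating $u$ we may assume that $b_1=0$. Define
$$\deg b=\max\big(0,\ \lceil(v(b)+r+\varepsilon)/\varepsilon\rceil\big).$$
This is a degree, and it is at most $r/\varepsilon+2$. By Lemma 4.1, $\deg\partial_hb=\max(\deg b-1,0)$ whenever $|h|=N^{1-\varepsilon+o(1)}$. Our hypothesis says that $\deg b_i\ge10$ for $i\neq1$.

*Step 1: reduction to degree $10$.* Suppose that $D=\max\deg b_i>10$. Let $\mathcal U$ be the list of shifts of degree $D$, and take a pivot $b_*\in\mathcal U$. Translate $u$ by $-b_*(n)$.

If $\deg(b_i-b_*)=0$, we replace $b_i-b_*$ by its value at $N$. The error is at most $V(F_i)\sigma(b_i-b_*)$, which is negligible. We remove these factors by the Cauchy–Schwarz inequality in $u$. Then we apply van der Corput's inequality in $L^2(\mathbb T)$ with $H=\lfloor N^{1-\varepsilon}\rfloor$, and translate back. It follows that, for $\gg\delta^2H$ integers $|h|<H$,
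$$\Big|\frac1N\sum_ng(n)g(n+h)\int\prod_iF_i(u+b_i(n))\,F_i(u+\tilde b_i(n))\,du\Big|\gg\delta^2,\qquad\tilde b_i=b_i+\partial_h(b_i-b_*).$$
The product is over the factors which were not removed.

Put $\tau=\delta^2/\log N$. If $b_i\notin\mathcal U$, then $\deg(b_i-b_*)=D$. By Lemma 4.1(2), the $h$ for which
$$\sigma(\tilde b_i)\le\tau\,\sigma(b_i-b_*)H/N$$
lie in an interval of length $O(\tau H)$. We can therefore choose $h$ outside all these intervals, and with $|h|\ge\tau H$.

For this $h$, the twin of each $b_i\notin\mathcal U$, including $b_1$, has degree exactly $D-1$. The twins of members of $\mathcal U$ have degree $D$. Thus we have a new average of the same form, of size $\gg\delta^2$. It still contains the factor $F_1(u)$, all its other shifts have degree at least $10$, and its list of shifts of degree $D$ arises from $\mathcal U$ by a move.

By Lemma 4.2, boundedly many repetitions remove all shifts of degree $D$. We continue with $D-1$, and so on. After replacing $\delta$ by a bounded power and $k$ by another bounded number, we may assume that $b_1=0$ and
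$$-r+8\varepsilon<v(b_i)\le-r+9\varepsilon\qquad(2\le i\le k).$$

*Step 2: linearisation.* Put $Y=\lceil N^{1-5\varepsilon}\rceil$. Replace $n$ by $n+t$ and average over $1\le t\le Y$. By Lemma 4.1(1),
$$b_i(n+t)=b_i(n)+b_i'(n)t+O(N^{-r-\varepsilon+o(1)}),$$
and dropping the last term causes a negligible error. By Lemma 4.1(3) we can then fix $n\in(N,2N]$ such that the slopes $\xi_i=b_i'(n)$ satisfy
$$N^{-r+2\varepsilon}/Y\le|\xi_i|\le N^{-r-\varepsilon}\qquad(2\le i\le k),$$
and such that
$$\Big|\frac1Y\sum_{t\le Y}g(n+t)\int F_1(u)\prod_{i\ge2}F_i(u+b_i(n)+\xi_it)\,du\Big|\gg\delta .$$

Let $z_1,\dots,z_k$ be independent with law $\mu_L$, and put $t_i=\lfloor z_i/\xi_i\rfloor$ for $i\ge2$. Substitute
$$t\mapsto t-\sum_{i\ge2}t_i,\qquad u\mapsto u+z_1+\sum_{i\ge2}\xi_it_i,$$
and take the expectation. The error is negligible because $\mathbb E|t_i|\ll YN^{-\varepsilon}$.

Now the weight does not depend on $z_1$, and for $i\ge2$ the factor $F_i$ does not depend on $z_i$. Since $|\xi_it_i-z_i|\le N^{-r-\varepsilon}$, we may replace the first factor by $F_1(u+z_1+\dots+z_k)$. Apply (4.2) for each $u$ and $t$, and then Hölder's inequality. This gives $\|F_1\|_{L;k}\gg\delta$. ∎

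*Proof of Proposition 4.4.* Put $\varepsilon=\min(1/20,(\ell-\gamma)/10)$. Fix integers $m_1,\dots,m_k\ge0$, which we call *levels*. Call $(g,F_1,\dots,F_k)$ *$\delta$-good* if
$$|T|\ge\delta\qquad\text{and}\qquad V(F_i)\le\delta^{-1}N^{\ell+m_i\varepsilon}\quad\text{for all }i.$$
Say that a list $(e_1,\dots,e_a)$ of non-negative integers *controls place $i$* if there is a fixed $C$ such that, for every $\delta$, every $\delta$-good tuple satisfies
$$\|F_i\|_{K_1,\dots,K_a}\ge\delta^C,\qquad K_j=\delta^CN^{-\ell-e_j\varepsilon}.$$
Increasing $C$ only weakens this inequality.

We prove by induction on $m_1+\dots+m_k$ that every place is controlled by a non-empty list of zeros. The proposition follows on taking all levels at least $(r-\ell)/\varepsilon$.

Write $T=\int F_i\mathcal D_i$, where
$$\mathcal D_i=\frac1N\sum_ng(n)A_n,\qquad A_n(u)=\prod_{j\ne i}F_j(u+b_j(n)-b_i(n)).$$

Suppose first that at most one level is positive. For each $i$, one of $F_i$ and $\mathcal D_i$ then has $V\le k\delta^{-1}N^\ell$. With $L=\delta^2N^{-\ell}/(2k)$ we get $|\int(F_i*\mu_L)\mathcal D_i|\ge\delta/2$. Hence $\|F_i\|_{L;1}\ge\delta/2$, as required.

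Otherwise we may assume that $m_1$ is the largest level and that $m_2>0$. The induction hypothesis yields the following rule.

*Transfer rule. If $(e_1,\dots,e_a,e)$ controls place $i$ and $e<m_i$, then every place $j\ne i$ is controlled by $(e_1,\dots,e_a,0,\dots,0)$, with at least one zero appended.*

To prove it, take a $\delta$-good tuple and put $L_0=\frac12\delta^2N^{-\ell-m_i\varepsilon}$. Then $\|F_i-F_i*\mu_{L_0}\|_1\le\delta/2$, and so $\|\mathcal D_i*\mu_{L_0}\|_2\ge\delta/2$. Consequently, replacing $F_i$ by $G=\mathcal D_i*\mu_{L_0}*\mu_{L_0}$ gives a $\delta^4$-good tuple. By the triangle inequality and the assumed control,
$$\|\mathcal D_i\|_{\mathbf K,K}\ge\|G\|_{\mathbf K,K}\ge\delta^{O(1)},$$
where $\mathbf K$ corresponds to $(e_1,\dots,e_a)$ and $K=\delta^{O(1)}N^{-\ell-e\varepsilon}$. By (4.1) this says that
$$\mathbb E_y\int\Delta_y\mathcal D_i\cdot U_y\ge\delta^{O(1)},\qquad U_y=(\Delta_y\mathcal D_i)*\mu_K*\mu_K,\tag{4.3}$$
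with $y$ attached to $\mathbf K$. Note that $V(U_y)\le1/K$.

If $a=0$, then (4.3) is an average $T$ in which place $i$ has level $e$, and the induction hypothesis applies directly.

If $a\ge1$, fix $y^1$ so that (4.3) still holds, and write $z=y^0$ and $U_z=U_y$. One factor of $\Delta_y\mathcal D_i$ is $\mathcal D_i(u+z_1+\dots+z_a)$, and each of the others omits some $z_l$. Expand this one factor as a sum over $n$. For each $n$ and $u$, apply (4.2) to the function $z\mapsto A_n(u+z_1+\dots+z_a)U_z(u)$. Hölder's inequality then gives
$$\mathbb E_{z^0,z^1}\ \frac1N\sum_{N<n\le2N}\int\Big(\prod_{\omega\in\{0,1\}^a}U_{z^\omega}(u)\Big)\prod_{j\ne i}\Delta_{(z^0,z^1)}F_j\big(u+b_j(n)-b_i(n)\big)\,du\ge\delta^{O(1)},$$
where $z^\omega=(z_1^{\omega_1},\dots,z_a^{\omega_a})$.

The expression inside the expectation is an average $T$ with the original shifts. With probability at least $\delta^{O(1)}$, its functions form a $\delta^{O(1)}$-good tuple for the levels in which $m_i$ is replaced by $e$. Whenever this happens, the induction hypothesis gives
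$$\|\Delta_{(z^0,z^1)}F_j\|_{L;s}\ge\delta^{O(1)},\qquad L=\delta^{O(1)}N^{-\ell}.$$
By (4.1) we obtain $\|F_j\|_{\mathbf K,L,\dots,L}\ge\delta^{O(1)}$. This proves the rule.

Now apply Lemma 4.5 with $\ell+m_1\varepsilon$ in place of $r$. Its hypothesis holds because $-\gamma\ge-\ell+10\varepsilon$. So place $1$ is controlled by a list all of whose entries equal $m_1-1$.

Use the rule to remove one of these entries and pass control to place $2$. The new list contains a zero and $m_2>0$, so the rule passes control back to place $1$. Only zeros have been added. After finitely many such rounds, place $1$ is controlled by a non-empty list of zeros. Since $m_1>0$, one more use of the rule gives the same for every other place. ∎

### 4.3. Proof of Theorem 2.3

Let $\mathcal I$ be the integral in the theorem, and put $\delta=\min(\mathcal I,1/2)$. We shall find $s,C,C_1$ such that, along any sequence of data with $N\to\infty$ and $\delta=N^{o(1)}$,
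$$\sup_{\sqrt N\le X\le N^C}\mathcal G_{s,\theta}(f_i,X)\ge\delta^{C_1}\qquad\text{for every }i.\tag{4.4}$$
This suffices. Indeed, suppose that for every $j$ the theorem fails with $\kappa=1/j$ and implied constant $j$. The counterexamples have $N\to\infty$ and $\delta=N^{o(1)}$. For large $j$ one of their suprema is at most $\delta^j$, contrary to (4.4).

*Passing to the circle.* In case (B) put $\Phi(u)=e^u$ and $a_i=\log P_i$. In case (PS) put $\Phi(u)=\exp(e^u)$ and $a_i(t)=\log\log(t+h_i)$. Then $x_i(n,e^u)=\Phi(u+a_i(n))$.

The functions $b_i=a_i-a_i(N)$ are shifts; in case (B) this is seen by factoring $P_i$ over $\mathbb C$. Together with $b_0=0$, they satisfy $v(b_i-b_j)\ge-\gamma$ for $0\le i<j\le k$.

On $[N,2N]$ the $b_i$ are $O(1)$ in case (B) and $o(1)$ in case (PS). Choose a fixed compact interval $J$ containing $\log\alpha+b_i(n)$ for all $\alpha\in I$, $n\in[N,2N]$ and $i$. In case (PS) take $J$ only slightly larger than $\log I$. Since $\Theta>\theta$, there are fixed $\ell>\gamma$, $\eta>0$ and $C$ such that every $X=\Phi(u+a_i(N))$ with $u\in J$ satisfies
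$$\sqrt N\le X\le N^C,\qquad X^{\theta-1}\le N^{-\ell-2\eta}.\tag{4.5}$$

Choose $\Omega$ so large that $J$ embeds in $\mathbb T$, and put
$$F_i(u)=f_i\big(\lfloor\Phi(u+a_i(N))\rfloor\big)\mathbf 1_J(u).$$
On $\log I$, let $F_0(u)$ be $e^u/\max I$ times the sign of the sum in the theorem at $\alpha=e^u$. Let $F_0$ vanish elsewhere. All these functions have $N^{O(1)}$ jumps, so $V(F_i)\le N^r$ for a fixed $r$. The associated average satisfies $T\asymp\mathcal I$. Proposition 4.4 gives
$$\|F_i\|_{L;s_0}\ge\delta^{O(1)},\qquad L=\delta^{O(1)}N^{-\ell}.$$

*Returning to the integers.* Fix $i\ge1$ and drop it from the notation. The last inequality says that $\int F\mathcal D\ge\delta^{O(1)}$, where
$$\mathcal D(u)=\mathbb E_y\prod_{0\ne\omega\in\{0,1\}^{s_0}}F(u+\omega\cdot y)$$
and the $y_j$ are independent with law $\mu_{\sqrt2L}$. Each $\omega\cdot y$ has density $O(1/L)$ on $\mathbb T$. So $\mathcal D$ is Lipschitz with constant $O(N^r/L)$.

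Let $\Psi$ be the inverse of $u\mapsto\Phi(u+a(N))$, and substitute $u=\Psi(x)$. Cut the range of $x$ into intervals $[X,X']$ with $X'\le2X$ and $X'-X\gg X$. On one of them, the mean of $f(\lfloor x\rfloor)\mathcal D(\Psi(x))$ with respect to $\Psi'(x)\,dx$ is at least $\delta^{O(1)}$.

Put $H=\lceil X^\theta\rceil$. The density $\Psi'(x)$ is $1/x$ or $1/(x\log x)$, so translating $x$ by $m\le H$ changes this mean by $O(H/X)$. Therefore
$$\frac1X\int_X^{2X}\Big|\frac1H\sum_{m\le H}f(\lfloor x\rfloor+m)\,\mathcal D(\Psi(x+m))\Big|\,dx\ge\delta^{O(1)}.\tag{4.6}$$

We remove the factor $\mathcal D$ by writing it as a polynomial correlation, an idea used for dual functions by Frantzikinakis [6]. Fix $x$. By (4.5) and the Lipschitz bound, we may replace $\Psi(x+m)$ by a Taylor polynomial $\Psi(x)+p(m)$ of bounded degree, with negligible error. Here $p(m)\ll N^{-\ell-2\eta}$.

Put $Z=N^{-\ell-\eta}$. Translating $y$ by $(z,\dots,z)$ with $0\le z\le Z$ changes its law by $O(Z/L)$ in total variation. So, up to a negligible error,
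$$\mathcal D(\Psi(x)+p(m))=\mathbb E_y\frac1Z\int_0^Z\prod_{\omega\ne0}G_{\omega,y}\Big(z+\frac{p(m)}{|\omega|}\Big)\,dz,$$
where $|\omega|=\sum_j\omega_j$ and $G_{\omega,y}(z)=F(\Psi(x)+\omega\cdot y+|\omega|z)$.

Replace each $G_{\omega,y}$ by the $Z$-periodic function which agrees with it on $[0,Z)$. This costs $O(N^{-\eta})$. Lemma 4.3 now bounds the absolute value in (4.6) by $O(\|f\|_{U^s(x,x+H]})$ plus a negligible error, for a fixed $s$. This proves (4.4). ∎

### 4.4. Proof of Theorem 2.1

Fix a compact interval $I$ on which $\Theta>5/8$. In case (PS) assume that $I$ contains no integer. Countably many such intervals cover almost all the parameters in question. By linearity we may assume that $0\le g\le1$.

**Lemma 4.6.** *Fix $B>0$ and put $w=(\log N)^B$. Uniformly in $0\le g\le1$,*
$$\int_I\Big|\sum_{N<n\le2N}g(n)\Big(\prod_i\Lambda_w(\lfloor x_i(n,\alpha)\rfloor)-\mathfrak S(\alpha)\Big)\Big|\,d\alpha\ll\frac Nw .$$

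*Proof.* Sums over $n$ run over $(N,2N]$. We first show that, for some $\eta_0>0$,
$$\int_I\Big|\sum_ng(n)\,e\big(\mathbf a\cdot\mathbf y(n)/q\big)\Big|^2d\alpha\ll qN^{2-\eta_0}\log N\tag{4.7}$$
for all $q\in\mathbb N$ and all $\mathbf a\in\mathbb Z^D$ with $0<\|\mathbf a\|_\infty\le\sqrt N$.

In case (B), $\mathbf a\cdot\mathbf y(n)=\alpha Q(n)$, where the integer polynomial $Q$ takes each value at most $D$ times. After expanding the square, the pair $(n,n')$ contributes $O(\min(1,q/|Q(n)-Q(n')|))$. This gives (4.7) with $\eta_0=1$.

In case (PS), let $j$ be the least index with $a_j\ne0$. For $l=1,2$ and $t\in[N,2N]$,
$$\frac{\partial}{\partial t}\frac{\partial^l}{\partial\alpha^l}\,\mathbf a\cdot\mathbf y(t)=(1+o(1))\,a_j\binom\alpha j(\alpha-j)\,t^{\alpha-j-1}(\log t)^l .$$
So for $n\neq n'$ the $\alpha$-derivative of $\mathbf a\cdot(\mathbf y(n)-\mathbf y(n'))$ is monotone. Its modulus is $\gg|n-n'|N^{\eta_0-1}$, where $\eta_0=\min_{\alpha\in I}(\alpha-\lfloor\alpha\rfloor)$. The first derivative test gives (4.7).

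Now put
$$E_q(\alpha)=\sup_{\mathcal K}\Big|\sum_ng(n)\big(\mathbf 1_{\mathcal K}(\mathbf y(n)/q\bmod1)-\operatorname{vol}\mathcal K\big)\Big|,$$
where $\mathcal K$ ranges over the convex subsets of $[0,1)^D$. Let $\eta>0$ be small in terms of $\eta_0$ and $D$. Approximate $\mathbf 1_{\mathcal K}$ from above and below by functions smoothed on the scale $N^{-\eta}$, and truncate their Fourier series at $N^{2\eta}$. Then (4.7) gives
$$\int_IE_q(\alpha)\,d\alpha\ll N^{1-\eta}\qquad(q\le N^\eta).\tag{4.8}$$

Write $\mathbf y(n)=\mathbf m+\mathbf t$ with $\mathbf m\in\mathbb Z^D$ and $\mathbf t\in[0,1)^D$. We may replace $\lfloor x_i\rfloor$ by $\lfloor c_i+\phi_i(\mathbf y(n))\rfloor$. In case (B) the two are equal. In case (PS) they differ only if $\mathbf t$ lies in one of $O(1)$ slabs of width $O(N^{\alpha-D})$, and (4.8) bounds this contribution with a power saving.

Divide $[0,1)^D$ into the $O(1)$ convex cells on which all $\lfloor c_i+\phi_i(\mathbf t)\rfloor$ are constant. On a cell $\mathcal K$, the function $\rho=\rho_{\mathbf t}$ is multiplicative and independent of $\mathbf t$. The total weight of those $n$ with $\mathbf t\in\mathcal K$ and $q\mid\prod_i\lfloor c_i+\phi_i(\mathbf y(n))\rfloor$ is
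$$\rho(q)\operatorname{vol}(\mathcal K)\sum_ng(n)+O\big(q^DE_q(\alpha)\big).$$

We have $\rho(p)\le k/p$ for all large $p$. If $\rho(p)=1$ for one of the remaining primes, the cell contributes neither to the sum nor to (2.1). Otherwise apply the fundamental lemma of the sieve [11, Lemma 6.3] in dimension $k$, with level $N^{\eta/(2D+2)}$. The weight left after sifting by the primes $p\le w$ is
$$\big(1+O(w^{-1})\big)\operatorname{vol}(\mathcal K)\prod_{p\le w}(1-\rho(p))\sum_ng(n),$$
up to a remainder whose modulus has integral $O(N^{1-\eta/2})$ over $I$, by (4.8).

Multiply by $\prod_{p\le w}(1-1/p)^{-k}$ and sum over the cells. The primes $p>w$ contribute a factor $1+O(1/w)$ to the product in (2.1), and the lemma follows. ∎

Choose $\theta$ with $5/8<\theta<\min_I\Theta$, and take $s,\kappa,C$ from Theorem 2.3. Let $w=(\log N)^B$. Write
$$\prod_i\Lambda(\lfloor x_i\rfloor)-\prod_i\Lambda_w(\lfloor x_i\rfloor)$$
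as a telescoping sum of $k$ products, each with a factor $\Lambda-\Lambda_w$. Truncate the functions at a large fixed power of $N$, beyond all arguments which occur, and divide them by a constant multiple of $\log N$. They are then bounded by $1$.

By Theorems 2.3 and 3.1, the $g$-weighted sum of each product over $(N,2N]$ has $L^1(I)$ norm $O(N(\log N)^kw^{-\kappa\kappa_0})$. Neither $\kappa$ nor $\kappa_0$ depends on $B$. Taking $B$ large and using Lemma 4.6, we obtain
$$\int_I\Big|\sum_{N<n\le2N}g(n)\Big(\prod_i\Lambda(\lfloor x_i(n,\alpha)\rfloor)-\mathfrak S(\alpha)\Big)\Big|\,d\alpha\ll_A\frac{N}{(\log N)^A}\tag{4.9}$$
for every $A$, uniformly in $g$.

Fix $M\in\mathbb N$. For $N=2^j$, cut $(N,2N]$ into $j^M$ equal intervals. Apply (4.9) with $A=2M+2$ to the restriction of $g$ to each of them. The total of the absolute values of these $j^M$ sums exceeds $Nj^{-M}$ only on a set of $\alpha$ of measure $O(j^{-2})$. By the Borel–Cantelli lemma, almost every $\alpha$ lies in only finitely many of these sets.

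A sum over part of one interval is trivially $O(Nj^{k-M})$. Summing over dyadic ranges gives the theorem with $A=M-k$, and $M$ is arbitrary. ∎

### 4.5. Proof of Corollary 2.2

There are only countably many systems, so we may treat them one at a time.

For $n\in(N,2N]$, the set of $\alpha\in I$ for which some $\lfloor x_i\rfloor$ is a proper prime power has measure $O(N^{-1/3})$. By Markov's inequality and the Borel–Cantelli lemma along powers of two, for almost all $\alpha$ there are only $O(N^{3/4})$ such $n\le N$. Since $\log\lfloor x_i\rfloor\sim d_i\log n$, both counting formulae follow from Theorem 2.1 by partial summation.

Let $W=\prod_{p\le w}p$. If the product in (2.1) is restricted to $p\le w$, the integral equals the mean of $\prod_i\Lambda_w(\lfloor c_i+\phi_i(\mathbf y)\rfloor)$ over $\mathbf y\in(\mathbb R/W\mathbb Z)^D$, with $\Lambda_w$ extended periodically. If the $\phi_i$ are linearly independent, they map this torus onto $(\mathbb R/W\mathbb Z)^k$, and the mean is $1$. This proves both assertions that $\mathfrak S=1$; in case (PS), independence for $k\le D$ follows from Vandermonde's determinant.

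The integrand in (2.1) is $\mathbb Z^D$-periodic. It is locally constant wherever no $c_i+\phi_i(\mathbf t)$ is an integer. It vanishes only if $\rho_{\mathbf t}(p)=1$ for some prime $p$ below a bound $p_0$ independent of $\mathbf t$.

In case (PS), all $\lfloor\phi_i(\mathbf t)\rfloor$ equal $-1$ near $\mathbf t=(-1/2,0,\dots,0)$. There $\rho_{\mathbf t}(p)<1$ for every $p$, so $\mathfrak S>0$.

In case (B), suppose that $\alpha$ is irrational and $\mathfrak S(\alpha)=0$. For large $n$, no $\alpha P_i(n)$ is an integer, so the integrand vanishes at $\mathbf t=\mathbf y(n)$. Hence $\prod_i\lfloor\alpha P_i(n)\rfloor$ has a prime factor below $p_0$. ∎

### 4.6. Proof of Theorem 2.4

Let $S$ be a non-empty subset of $\{1,\dots,k\}$. Apply Theorem 2.3 with $g=1$, with $f_i=\lambda$ for $i\in S$, and with $f_i=1$ otherwise. By Theorem 3.2 and dyadic summation,
$$\frac1N\sum_{n\le N}\prod_{i\in S}\lambda(\lfloor x_i(n,\alpha)\rfloor)\to0\qquad\text{in }L^1(I).$$
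Along a subsequence of $N$, this convergence holds almost everywhere for all $S$ at once. Expanding $\prod_i\frac12\big(1\pm\lambda(\lfloor x_i\rfloor)\big)$ shows that each sign pattern has limiting frequency $2^{-k}$ along this subsequence. ∎

## 5. Comments

Theorem 2.3 fails for systems with $\Theta=0$. Take $P_1(t)=t$ and $P_2(t)=t+1$, and let $f_1=f_2$ consist of independent random signs, each repeated on a block of length $\lfloor\log N\rfloor$. The correlation is close to $1$, while the Gowers norms on intervals of length $X^\theta$ are small.

The condition $\Theta>5/8$ in Theorem 2.1 comes only from Theorem 3.1. If the bound of that theorem holds on average over intervals of length $X^\theta$, then our proof covers every system with $\Theta>\theta$. At present we do not reach prime values of the pair $\lfloor\alpha n^2\rfloor$, $\lfloor\alpha(n+1)^2\rfloor$, for which $\Theta=1/2$.

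**Question 5.1.** Does Theorem 2.1 hold whenever $\Theta>0$?

Gowers uniformity of the primes in almost all intervals of length $X^{1/3+\varepsilon}$ is known in qualitative form [14]. A version with the savings of Theorem 3.1 would extend Corollary 2.2 to shifts of a quadratic polynomial and to almost all $c>3/2$.
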